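# A short proof of the Delgado–Ruzhansky nuclearity and trace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgado and Ruzhansky gave a condition on the matrix symbol of an operator on a compact Lie group that implies $r$-nuclearity on $L^p$, a trace formula, and the Grothendieck–Lidskii formula. We prove all three directly, under a weaker condition. Nuclearity follows from the fact that unitary matrices preserve length. One explicit weight then reduces the Grothendieck–Lidskii formula to Hadamard's inequality for finite matrices. The trace theorems of Lidskii, Grothendieck and Reinov–Latif are not used.

## 1. The theorem

Let $G$ be a compact Lie group with Haar probability measure, and write $\langle f,h\rangle=\int_G f\bar h$. Let $\xi$ run over a complete set of inequivalent irreducible unitary matrix representations, of sizes $d_\xi$. The *symbol* of a continuous linear operator $A:C^\infty(G)\to\mathcal D'(G)$ is defined by

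$$A\xi=\xi\,\sigma(\cdot,\xi),$$

where $A$ acts entrywise. We write $\sigma_j$ for the $j$th column of $\sigma$. For a vector-valued function $\Phi$, the notation $\|\Phi\|_q$ means the $L^q$ norm of its Euclidean length.

Throughout,

$$0<r\le1,\qquad 1\le p,q<\infty,\qquad s=\min(2,p),\qquad t=\max(2,q),$$

and a prime denotes the conjugate exponent.

An operator $L^p\to L^q$ is *$r$-nuclear* if it equals $\sum_n\langle\cdot,h_n\rangle g_n$ with $\sum_n(\|h_n\|_{p'}\|g_n\|_q)^r<\infty$. When $p=q$, its trace is $\sum_n\langle g_n,h_n\rangle$. This is independent of the representation because $L^p$ has the approximation property [G]. Eigenvalues are counted with algebraic multiplicity.

### Previous results

Put

$$M_\xi(x)=\max_j\sum_i|\sigma_{ij}(x,\xi)|=\|\sigma(x,\xi)^{\mathsf T}\|_{\ell^\infty\to\ell^\infty}.$$

The main theorem of Delgado and Ruzhansky [DR] assumes

$$\sum_\xi d_\xi^{\,2+r/s}\,\|M_\xi\|_q^r<\infty.\tag{DR}$$

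In the numbering of the arXiv version, its conclusions are as follows.

- The operator $A:L^p\to L^q$ is $r$-nuclear (Theorem 3.7).
- For $p=q$, its trace is given by formula (b) below (Theorem 4.2).
- This trace is the sum of the eigenvalues if $r\le\frac23$ or $\frac1r=1+|\frac12-\frac1p|$ (Corollaries 4.3 and 4.5).

Their proof forms the kernel of $A$, estimates it entry by entry, applies a kernel characterisation of nuclearity, and restricts the kernel to the diagonal. Four further computations give criteria for left-invariant operators.

The deep part is the last conclusion. For it they invoke Grothendieck's $\frac23$-theorem [G] and the theorem of Reinov and Latif [RL], which contains Lidskii's theorem [L]. The proof in [RL] uses factorisation through absolutely summing operators, eigenvalue estimates for their products, and White's theorem on spectral traces [Wh]. Reinov [R] later gave an approach through Fredholm determinants, which takes summability of the eigenvalues as an input. The extensions of [DR] to manifolds [DR2, DRT] rely on the same trace theorems.

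### What is proved here

**Theorem 1.** *Suppose that, for some choice of the representatives $\xi$,*

$$\sum_\xi d_\xi^{\,1+r/s-r/t}\sum_{j=1}^{d_\xi}\|\sigma_j(\cdot,\xi)\|_q^r<\infty.\tag{H}$$

**(a)** *$A$ extends to an $r$-nuclear operator $L^p(G)\to L^q(G)$.*

**(b)** *If $p=q$, then*

$$\operatorname{Tr}A=\int_G\sum_\xi d_\xi\operatorname{Tr}\sigma(x,\xi)\,dx,$$

*and the series converges absolutely in $L^1(G)$.*

**(c)** *If $p=q$ and $\frac1r\ge\frac12+\frac1s$, then the eigenvalues of $A$ are absolutely summable and their sum is $\operatorname{Tr}A$.*

Each column of $\sigma$ has length at most $M_\xi$, so (DR) implies (H), with a factor $d_\xi^{r/t}$ to spare. The range in (c) contains both ranges of [DR], and for $p\ge2$ it allows every $r\le1$. Thus Theorem 1 contains their theorem at full strength.

The main contribution is the proof, which is complete in Sections 2 and 3. For (a) and (b) we keep the rank-one expansion of [DR], but estimate a whole column at once. No kernel theorem or estimate of individual matrix coefficients is needed, and the same computation treats invariant operators. The largest saving is in (c), where a weight and a short matrix lemma replace all the spectral theory of operator ideals listed above.

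Section 4, which Theorem 1 does not need, recovers the invariant criteria of [DR], weakens (H) further, and shows that the range in (c) is optimal.

### Tools and credit

Besides linear algebra and the inequalities of Hölder and Minkowski, the proof uses three textbook facts.

1. **Peter–Weyl.** The functions $\sqrt{d_\xi}\,\xi_{ij}$ are orthonormal, and their span is dense in $C^\infty(G)$.
2. **Hadamard's inequality.** For vectors in a Hilbert space, $|\det(\langle x_n,y_m\rangle)_{m,n}|\le\prod_n\|x_n\|\|y_n\|$.
3. **Continuity of isolated eigenvalues** [Ka, IV, §3]. Let compact operators $T_N$ on a complex Banach space converge in norm to $T$, and suppose $\varepsilon>0$ is not the modulus of an eigenvalue of $T$. Then for large $N$, $T_N$ and $T$ have equally many eigenvalues of modulus greater than $\varepsilon$. Suitably ordered, those of $T_N$ converge to those of $T$.

The third fact holds for all compact operators. The difficulty in (c) is to control the small eigenvalues, about which it says nothing.

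Change of density is a classical device; see [JJ]. Proving trace formulae by finite-rank approximation with uniform control of the small eigenvalues goes back to König [Kö] and Leiterer–Pietsch [LP]. Lemma 2 also follows from the inequalities of Weyl [We] and Seiler–Simon [SS], but we prove it directly.

## 2. Proof of (a) and (b)

For $f$ in the span of the matrix coefficients, orthonormality gives

$$Af=\sum_{\xi,j}\ \sum_i d_\xi\,\langle f,\xi_{ij}\rangle\,(\xi\sigma)_{ij}.\tag{1}$$

For $\Phi:G\to\mathbb C^d$, $1\le u\le\infty$ and $v=\max(2,u)$, Minkowski's inequality gives

$$\big\|(\|\Phi_i\|_u)_i\big\|_{\ell^v}\le\big\|\,\|\Phi(\cdot)\|_{\ell^v}\big\|_u\le\|\Phi\|_u.\tag{2}$$

Since $\xi(x)$ is unitary, the $j$th column of $\xi$ has length $1$, and the $j$th column of $\xi\sigma$ has the same length as $\sigma_j$. Apply (2) to these two columns, with $u=s'$ and $u=q$ respectively. As $r/s'+r/t\le1$, Hölder's inequality in $i$ yields

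$$\sum_i\big(d_\xi\|\xi_{ij}\|_{s'}\|(\xi\sigma)_{ij}\|_q\big)^r
\le d_\xi^{\,r}\,d_\xi^{\,1-r/s'-r/t}\|\sigma_j\|_q^r
=d_\xi^{\,1+r/s-r/t}\|\sigma_j\|_q^r.$$

Enumerate the pairs $(d_\xi\xi_{ij},(\xi\sigma)_{ij})$ as $(h_n,g_n)$. By (H), formula (1) reads

$$A=\sum_n\langle\cdot,h_n\rangle g_n,\qquad \sum_na_n^r<\infty,\quad\text{where } a_n=\|h_n\|_{s'}\|g_n\|_q.\tag{3}$$

Since $p'\le s'$, the series defines an $r$-nuclear operator $L^p\to L^q$. By density it agrees with $A$ on $C^\infty(G)$. This proves (a).

If $p=q$, then $\sum_n\|g_n\bar h_n\|_1\le\sum_na_n<\infty$, so $\operatorname{Tr}A=\int_G\sum_ng_n\bar h_n$. The terms belonging to one $\xi$ add up to $d_\xi\operatorname{Tr}(\xi^*\xi\sigma)=d_\xi\operatorname{Tr}\sigma$. This proves (b). ∎

## 3. Proof of (c)

**Lemma 2.** *Let $S$ act on a finite-dimensional complex Hilbert space. Suppose $S$ is a sum of $N$ operators of rank at most one, with norms at most $b_1,\dots,b_N$. Then its eigenvalues satisfy*

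$$\prod_i(1+|\lambda_i|)\le\prod_n(1+b_n).$$

*Proof.* Take an orthonormal basis in which $S$ is triangular. Choose a diagonal unitary $U$ such that $US$ has diagonal entries $|\lambda_i|$. Write $US=\sum_n\langle\cdot,y_n\rangle x_n$ with $\|x_n\|\|y_n\|\le b_n$. Using $\det(I+XY)=\det(I+YX)$ and expanding in principal minors, we get

$$\prod_i(1+|\lambda_i|)=\det(I+US)=\sum_{J\subset\{1,\dots,N\}}\det(\langle x_n,y_m\rangle)_{m,n\in J}.$$

By Hadamard's inequality this is at most $\sum_J\prod_{n\in J}b_n=\prod_n(1+b_n)$. ∎

From now on we use only (3), with $p=q$. Increasing $r$ preserves the convergence of $\sum a_n^r$, so we may assume $\frac1r=\frac12+\frac1s$. Equivalently, $r(1-2/s)=2r-2$. Discard the zero terms in (3), and rescale so that $\|g_n\|_p=1$ and $\|h_n\|_{s'}=a_n$. In particular $\|g_n\|_s\le1$.

**Step 1: a Hilbert norm.** Set

$$w=1+\sum_na_n^r|g_n|^s\in L^1(G),\qquad \|f\|_H^2=\int_G|f|^2\,w^{1-2/s}.$$

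For $p\ge2$ this is simply the $L^2$ norm. Hölder's inequality gives $\|f\|_s\le C\|f\|_H$ with $C=\|w\|_1^{1/s-1/2}$. Hence $|\langle f,h_n\rangle|\le Ca_n\|f\|_H$.

On the other hand, $w\ge a_n^r|g_n|^s$ and $1-2/s\le0$, so

$$\|g_n\|_H^2\le a_n^{r(1-2/s)}\int_G|g_n|^s\le a_n^{2r-2}.$$

Therefore, with respect to $\|\cdot\|_H$, the $n$th term of (3) has norm at most $b_n:=Ca_n^r$. Moreover $B:=\sum_nb_n<\infty$.

**Step 2: the small eigenvalues.** Let $A_N$ be the $N$th partial sum of (3). Its range lies in $E_N=\operatorname{span}(g_1,\dots,g_N)$. So $A_N$ has the same trace and the same nonzero eigenvalues as its restriction to $E_N$. In particular, $\operatorname{Tr}A_N$ is the sum of its eigenvalues $\lambda_i^N$.

Let $\varepsilon>0$, and apply Lemma 2 to $A_N/\varepsilon$ on $(E_N,\|\cdot\|_H)$. Take logarithms and use $x\le2\log(1+x)$ for $0\le x\le1$. This gives

$$\sum_{|\lambda_i^N|\le\varepsilon}|\lambda_i^N|\ \le\ \omega(\varepsilon):=2\sum_{n\ge1}\varepsilon\log\Big(1+\frac{b_n}\varepsilon\Big).\tag{4}$$

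The right side does not depend on $N$. Since $\varepsilon\log(1+b_n/\varepsilon)\le b_n$, we have $\omega\le2B$. By dominated convergence, $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. From (4) we obtain

$$\sum_i|\lambda_i^N|\le2B,\qquad \Big|\operatorname{Tr}A_N-\sum_{|\lambda_i^N|>\varepsilon}\lambda_i^N\Big|\le\omega(\varepsilon),$$

where the first bound comes from taking $\varepsilon$ large.

**Step 3: the limit.** We have $A_N\to A$ in operator norm on $L^p$, and $\operatorname{Tr}A_N\to\operatorname{Tr}A$. Let $\lambda_i$ be the nonzero eigenvalues of $A$, and take $\varepsilon>0$ different from every $|\lambda_i|$. Continuity of isolated eigenvalues gives

$$\sum_{|\lambda_i|>\varepsilon}|\lambda_i|\le2B,\qquad\Big|\operatorname{Tr}A-\sum_{|\lambda_i|>\varepsilon}\lambda_i\Big|\le\omega(\varepsilon).$$

Letting $\varepsilon\to0$ proves (c), and completes the proof of Theorem 1. ∎

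## 4. Complements

### 4.1. Invariant operators

Suppose $\sigma$ does not depend on $x$. Conjugating $\xi$ by a constant unitary matrix conjugates $\sigma(\xi)$, so we may take $\sigma^*\sigma$ diagonal. The column lengths of $\sigma$ are then its singular values, and (H) becomes

$$\sum_\xi d_\xi^{\,1+r/s-r/t}\operatorname{Tr}\big(|\sigma(\xi)|^r\big)<\infty.$$

This gives Theorem 3.1 and the first half of Theorem 3.3 of [DR]. It also gives their Theorem 3.4, without its assumption that the symbol is diagonal.

### 4.2. A smaller weight

The one remaining criterion of [DR] follows by rotating the columns at random.

**Proposition 3.** *Theorem 1 remains true if the weight $d_\xi^{\,1+r/s-r/t}$ in (H) is replaced by $d_\xi$ when $p>1$, and by $d_\xi^{\,1+r/2}$ when $p=1$.*

*Proof.* Fix $\xi$ and $j$, and put $d=d_\xi$. Let $V$ and $F$ be the $j$th columns of $\xi$ and $\xi\sigma$. The inner sum in (1) is $d\sum_i\langle f,V_i\rangle F_i$. Both this sum and $\sum_iF_i\bar V_i$ are unchanged if we replace $V,F$ by $WV,WF$ for a constant unitary matrix $W$.

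Take $W_{ik}=d^{-1/2}\zeta^{ik}\eta_k$, where $\zeta$ is a primitive $d$th root of unity and the $\eta_k$ are independent uniform signs. Khintchine's inequality states that

$$\mathbb E\Big|\sum_k\eta_kz_k\Big|^u\le K_u^u\Big(\sum_k|z_k|^2\Big)^{u/2}\qquad(2<u<\infty,\ z_k\in\mathbb C).$$

By Fubini's theorem, $\mathbb E\|(W\Phi)_i\|_u^u\le K_u^u\,d^{-u/2}\|\Phi\|_u^u$. Jensen's inequality then gives

$$\mathbb E\sum_i\|(W\Phi)_i\|_u^2\le K_u^2\|\Phi\|_u^2.$$

For $1\le u\le2$ this last bound holds with $K_u=1$, by (2).

Put $c_i=\|(WV)_i\|_{s'}\|(WF)_i\|_q$. If $p>1$, Cauchy–Schwarz gives $\mathbb E\sum_ic_i\le K_{s'}K_q\|\sigma_j\|_q$. If $p=1$, use $\|(WV)_i\|_\infty\le1$ to get $\mathbb E\sum_ic_i\le\sqrt d\,K_q\|\sigma_j\|_q$.

For each $(\xi,j)$, fix signs for which $\sum_ic_i$ is at most its mean. Since $\sum_i(dc_i)^r\le d(\sum_ic_i)^r$, the rotated expansion satisfies (3). The rest of the proof is unchanged. ∎

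The second half of [DR, Theorem 3.3] asserts $r$-nuclearity of an invariant operator when $q>2$ and

$$\sum_\xi d_\xi^{\,1+r/s-r/q}\,M_\xi^{\,r-2r/q}\operatorname{Tr}\big(|\sigma(\xi)|^{2r/q}\big)<\infty.$$

Every singular value of $\sigma(\xi)$ is at most its Hilbert–Schmidt norm, and hence at most $\sqrt{d_\xi}\,M_\xi$. So each term of this series dominates $d_\xi^{\,1+r/s-r/2}\operatorname{Tr}(|\sigma(\xi)|^r)$. Proposition 3 therefore applies, with the representatives chosen as in §4.1.

### 4.3. The range in (c) is optimal

For $p\ge2$ there is no restriction on $r\le1$. Let $1\le p<2$ and $\frac1r<\frac12+\frac1p$. We use Fourier matrices, a classical source of such examples.

On $G=\mathbb R/\mathbb Z$, put $e_k(x)=e^{2\pi ikx}$. Set $Ae_k=0$ for $k\le1$, and

$$Ae_{N+k}=N^{-3/2}\sum_{j=0}^{N-1}e^{2\pi ijk/N}e_{N+j}\qquad(N=2,4,8,\dots;\ 0\le k<N).$$

In modulus, the sum is a translate of a Dirichlet kernel. Its supremum is $N$ and its $L^1$ norm is $O(\log N)$, so its $L^p$ norm is $O(N^{1-1/p}\log N)$. Summing over dyadic $N$,

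$$\sum_k\|Ae_k\|_p^r\lesssim\sum_N N^{1-r(1/2+1/p)}(\log N)^r<\infty.$$

Thus $A$ defines an operator satisfying (DR) with $q=p$. On the span of $e_N,\dots,e_{2N-1}$, it is $N^{-1}$ times a unitary matrix. Each such block contributes $1$ to $\sum_i|\lambda_i|$, so the eigenvalues are not absolutely summable.
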